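\documentclass[11pt]{article}

\usepackage[utf8]{inputenc}
\usepackage[margin=1.1in]{geometry}
\usepackage{amsmath,amssymb,amsthm}
\usepackage{hyperref}

\newtheorem{theorem}{Theorem}
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{proposition}[theorem]{Proposition}

\newcommand{\Reals}{\mathbb{R}}
\newcommand{\vect}{\boldsymbol}
\newcommand{\Poly}{\mathcal{P}}
\newcommand{\rel}{\mathrel{\triangleright}}

\title{An Explicit Linear Program for the\\ Polytope Escape Problem}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}

\maketitle

\begin{abstract}
  The Polytope Escape Problem asks whether an affine differential
  equation has a solution that stays forever in a given convex
  polytope, which need be neither bounded nor closed. Ouaknine,
  Sousa-Pinto, and Worrell reduced this problem in polynomial time to
  linear programming with real algebraic coefficients, using Jordan
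  forms and Diophantine approximation. We give a short proof of their
  theorem. The reduction outputs a single linear program, written down
  directly from the input and the sorted list of real eigenvalues. Its
  correctness follows from the Cayley--Hamilton Theorem and the Mean
  Value Theorem.
\end{abstract}

\section{Introduction}

An affine map $f:\Reals^d\to\Reals^d$ gives rise to a
\emph{continuous linear dynamical system}, whose trajectories are the
solutions of
\[
  \dot{\vect{x}}(t)=f(\vect{x}(t)), \qquad t\geq 0 \, .
\]
The \emph{Polytope Escape Problem} is to determine whether at least one
of these trajectories lies wholly inside a given convex polytope. It is
the continuous-time counterpart of the termination problem for linear
loops, studied by Tiwari~\cite{Tiw04} and Braverman~\cite{Bra06}.

Ouaknine, Sousa-Pinto, and Worrell~\cite{OSW17} showed that the problem
reduces in polynomial time to linear programming with real algebraic
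coefficients. After homogenising, they argue in two stages. First they
discard the non-real eigenvalues, by means of Kronecker's Theorem and an
analysis of Laurent polynomials on a torus. Then they compute a Jordan
form, expand each constraint along a trajectory into terms
$t^j\exp(\lambda t)$, and require the dominant coefficient to be
positive. As the dominant term depends on the initial point, this
requirement is a disjunction, and it still has to be turned into a
linear program.\footnote{The set it defines is convex, but need not be
  an intersection of half-spaces. For $\dot x=x$, $\dot y=2y$ and the
  constraint $x+y>0$, the set is $\{y>0\}\cup\{y=0,\ x>0\}$.} In later
work on escape times from compact polytopes, D'Costa, Lefaucheux,
Ouaknine, and Worrell~\cite[Section~4.1]{DLOW20} found a more elementary
way to discard non-real eigenvalues: working in Jordan coordinates, they
average points of a trajectory that are half a turn apart.

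Our main simplification concerns the second stage. Suppose that the
system is $\dot{\vect{x}}=A\vect{x}$, that the polytope is a cone, and
that $\lambda_1\leq\cdots\leq\lambda_r$ are the real eigenvalues of $A$,
with multiplicity. We look for a point $\vect{v}$ of the cone such that
the vectors
\[
  (A-\lambda_1I)\vect{v},\quad
  (A-\lambda_2I)(A-\lambda_1I)\vect{v},\quad\ldots,\quad
  (A-\lambda_rI)\cdots(A-\lambda_1I)\vect{v}
\]
satisfy the non-strict versions of the constraints, and the last of them
is zero. This is a conjunction of linear conditions, and we show that it
is satisfiable exactly when some trajectory stays in the cone. For the
first stage we use the half-turn idea of~\cite{DLOW20}, recast as one
matrix identity. The resulting proof involves no Diophantine
approximation, no Jordan form or eigenspace decomposition, and no
expansion of trajectories into exponential polynomials. Repeated
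eigenvalues need no special treatment.

Sequences of this kind have appeared before. The products above are
those in Putzer's formula for the matrix exponential~\cite{Put66}. As
certificates, they are closest to the geometric nontermination arguments
of Leike and Heizmann~\cite{LH18}, who proved such arguments complete
for deterministic loops with non-negative eigenvalues. Linear conditions
on the iterated differences of a run, which are the discrete analogue of
taking every $\lambda_k=0$, are used by Ben-Amram, Dom\'enech, and
Genaim~\cite{BDG19} and by Karimov, Ouaknine, and
Worrell~\cite[Theorem~11]{KOW26}. The propagation of signs in
Proposition~\ref{prop:cascade} is modelled on the reasoning behind
nested ranking functions~\cite{LH15}, which also occurs in~\cite{KOW26}.
What we add is the observation that shifting by the real eigenvalues
\emph{in increasing order} lets one linear program handle all growth
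rates at once.

\section{Mathematical Background}

\subsection{Matrix Exponentials}

Let $A$ be a real square matrix. The solution of
$\dot{\vect{x}}=A\vect{x}$ starting at $\vect{v}$ is $\exp(At)\vect{v}$.
We write $\lambda_1\leq\cdots\leq\lambda_r$ for the real eigenvalues of
$A$ and $\mu_1,\ldots,\mu_s$ for the non-real ones, each repeated
according to its algebraic multiplicity, and we put
$p(z)=(z-\lambda_1)\cdots(z-\lambda_r)$.

\begin{proposition}
\label{prop:halfturn}
There are positive real numbers $\tau_1,\ldots,\tau_s$ and
$c_1,\ldots,c_s$ such that
\[
  p(A)\prod_{j=1}^{s}\bigl(\exp(A\tau_j)+c_jI\bigr)=0 \, .
\]
\end{proposition}

\begin{proof}
Let $\tau_j=\pi/|\Im(\mu_j)|$. Then $\exp(\mu_j\tau_j)$ is a negative
real number, which we call $-c_j$. With $N_j=A-\mu_jI$, the exponential
series gives
\[
  \exp(A\tau_j)+c_jI=c_j\bigl(I-\exp(N_j\tau_j)\bigr)=N_jG_j,
  \quad\text{where }
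  G_j=-c_j\sum_{l\geq1}\frac{\tau_j^{\,l}}{l!}N_j^{\,l-1} \, .
\]
Each $G_j$ commutes with $A$, so the product in the statement equals
$p(A)N_1\cdots N_s\,G_1\cdots G_s$. Now $p(A)N_1\cdots N_s=0$ by the
Cayley--Hamilton Theorem.
\end{proof}

\subsection{Cascades}

We say that differentiable functions
$w_1,\ldots,w_r:[0,\infty)\to\Reals$ form a \emph{cascade} if
$\dot w_r=0$ and, for each $k<r$, we have $\dot w_k=g_kw_{k+1}$ for some
function $g_k\geq1$.

\begin{proposition}
\label{prop:cascade}
Let $w_1,\ldots,w_r$ be a cascade.
\begin{enumerate}
\item[(a)] If $w_k(0)\geq0$ for all $k$, then $w_1(t)\geq w_1(0)$ for
  all $t\geq0$.
\item[(b)] If $w_1(t)\geq0$ for all $t\geq0$, then $w_k(t)\geq0$ for all
  $k$ and all sufficiently large $t$.
\end{enumerate}
\end{proposition}

\begin{proof}
(a) The function $w_r$ is constant. If $w_{k+1}$ is non-decreasing then
it is non-negative, so $\dot w_k\geq0$. By downward induction, every
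$w_k$ is non-decreasing.

(b) We may assume that not all the $w_k$ are identically zero. Let $w_m$
be the last one that is not. Then $\dot w_m=0$, so $w_m$ is a constant
$c\neq0$. If $k<m$ and $cw_{k+1}\geq c^2$ eventually, then
$c\dot w_k=g_k\,cw_{k+1}\geq c^2$ eventually, and hence
$cw_k\to+\infty$. By downward induction, $cw_k\geq c^2$ eventually for
every $k\leq m$. Since $w_1\geq0$, this forces $c>0$. Thus
$w_1,\ldots,w_m$ are eventually positive, while the remaining functions
vanish.
\end{proof}

\subsection{Algebraic Numbers}
\label{sec:algebraic}

As in~\cite{OSW17}, a real algebraic number is encoded by its minimal
polynomial, a rational approximation, and a rational error bound small
enough to exclude all other roots. We need one standard fact: given a
rational matrix $A$, the sorted list $\lambda_1\leq\cdots\leq\lambda_r$
can be computed in polynomial time. Indeed, factoring the characteristic
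polynomial over $\mathbb{Q}$~\cite{LLL82} yields the minimal polynomials
and the multiplicities, and approximating the real roots to polynomially
many bits suffices to isolate and sort them~\cite[Chapter~10]{BPR06}.
For rational $a$, an encoding of $a-\lambda_k$ is obtained from one of
$\lambda_k$ by the substitution $z\mapsto a-z$.

\section{Linear Programming with Algebraic Coefficients}

By the \emph{decision version of linear programming with algebraic
  coefficients} we mean the following problem: given finitely many
linear equations and inequalities whose coefficients are real algebraic
numbers, encoded as above, decide whether they have a common real
solution. Our reduction will produce only non-strict inequalities. Each
coefficient can be defined by a polynomial equation and two
inequalities, so the problem reduces to the existential theory of the
reals and therefore belongs to \textbf{PSPACE}~\cite{Can88}.

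\section{The Polytope Escape Problem}

An instance of the Polytope Escape Problem comprises an affine map
$f(\vect{x})=M\vect{x}+\vect{a}$ on $\Reals^d$ and a convex polytope
\[
  \Poly=\{\vect{x}\in\Reals^d :
  \vect{b}_i^T\vect{x}\rel_i\beta_i \text{ for } i=1,\ldots,q\} \, ,
\]
where each $\rel_i$ is $>$ or $\geq$ and all the data are rational
numbers written in binary. A point is \emph{trapped} if the solution of
$\dot{\vect{x}}=f(\vect{x})$ starting there lies in $\Poly$ for all
$t\geq0$. The question is whether there is a trapped point. We prove the
main theorem of~\cite{OSW17} in the following form.

\begin{theorem}
\label{thm:main}
There is a polynomial-time many-one reduction from the Polytope Escape
Problem to the decision version of linear programming with algebraic
coefficients.
\end{theorem}

Call an instance \emph{homogeneous} if $\vect{a}$ and all the $\beta_i$
are zero. We begin, as does~\cite{OSW17}, with the usual device of
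adding a constant coordinate.

\begin{lemma}
\label{lem:homogeneous}
Any instance can be transformed in polynomial time into a homogeneous
instance that has the same answer and whose matrix has a real
eigenvalue.
\end{lemma}

\begin{proof}
Take the system $\dot{\vect{x}}=M\vect{x}+y\vect{a}$, $\dot y=0$, with
the constraints $y>0$ and $\vect{b}_i^T\vect{x}-\beta_iy\rel_i0$. Its
matrix has a zero row, and hence the eigenvalue $0$. The coordinate $y$
is constant along trajectories. For $y>0$, the curve $(\vect{x}(t),y)$
is a trajectory obeying the new constraints if and only if
$\vect{x}(t)/y$ is a trajectory of the original system lying in $\Poly$.
\end{proof}

Now fix a homogeneous instance, with dynamics $\dot{\vect{x}}=A\vect{x}$
on $\Reals^n$ and constraints $\vect{b}_i^T\vect{x}\rel_i0$. Let
$\lambda_1\leq\cdots\leq\lambda_r$ be the real eigenvalues of $A$, with
multiplicity, and suppose that $r\geq1$. Our linear program has unknowns
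$\vect{v}_1,\ldots,\vect{v}_r\in\Reals^n$. With the convention
$\vect{v}_{r+1}=\vect{0}$, it reads
\begin{align}
  (A-\lambda_kI)\vect{v}_k&=\vect{v}_{k+1}
    &&\text{for $k=1,\ldots,r$,} \label{eq:chain}\\
  \vect{b}_i^T\vect{v}_k&\geq0
    &&\text{for all $i$ and $k$,} \label{eq:weak}\\
  \vect{b}_i^T\vect{v}_1&\geq1
    &&\text{whenever $\rel_i$ is strict.} \label{eq:strict}
\end{align}

\begin{lemma}
\label{lem:program}
The instance has a trapped point if and only if
\eqref{eq:chain}--\eqref{eq:strict} has a solution.
\end{lemma}

\begin{proof}
Given vectors $\vect{v}_1,\ldots,\vect{v}_r$ satisfying
\eqref{eq:chain}, define
\[
  w_{i,k}(t)=\exp(-\lambda_kt)\,\vect{b}_i^T\exp(At)\vect{v}_k \, .
\]
By \eqref{eq:chain}, the derivative of $w_{i,k}$ is
$\exp(-\lambda_kt)\,\vect{b}_i^T\exp(At)\vect{v}_{k+1}$. Hence
$\dot w_{i,r}=0$ and
\[
  \dot w_{i,k}(t)=\exp\bigl((\lambda_{k+1}-\lambda_k)t\bigr)\,w_{i,k+1}(t)
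  \qquad\text{for $k<r$.}
\]
Since $\lambda_{k+1}\geq\lambda_k$, the functions
$w_{i,1},\ldots,w_{i,r}$ form a cascade for each $i$.

Suppose first that $\vect{v}_1,\ldots,\vect{v}_r$ solve
\eqref{eq:chain}--\eqref{eq:strict}. Then $w_{i,k}(0)\geq0$ by
\eqref{eq:weak}, and Proposition~\ref{prop:cascade}(a) gives
\[
  \vect{b}_i^T\exp(At)\vect{v}_1\geq\exp(\lambda_1t)\,\vect{b}_i^T\vect{v}_1
  \qquad\text{for all $t\geq0$.}
\]
The right-hand side is non-negative by \eqref{eq:weak}, and it is
positive by \eqref{eq:strict} when $\rel_i$ is strict. So $\vect{v}_1$
is trapped.

Conversely, suppose that $\vect{x}$ is trapped. The set of trapped
points is closed under addition, under multiplication by positive
scalars, and under $\exp(A\tau)$ for $\tau\geq0$. Therefore, with
$\tau_j$ and $c_j$ as in Proposition~\ref{prop:halfturn}, the point
\[
  \vect{v}_1=\prod_{j=1}^{s}\bigl(\exp(A\tau_j)+c_jI\bigr)\,\vect{x}
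\]
is trapped and satisfies $p(A)\vect{v}_1=\vect{0}$. Use the first $r-1$
equations of \eqref{eq:chain} to define $\vect{v}_2,\ldots,\vect{v}_r$.
The last equation then says that $p(A)\vect{v}_1=\vect{0}$, so it holds
too.

As $\vect{v}_1$ is trapped, every $w_{i,1}$ is non-negative. By
Proposition~\ref{prop:cascade}(b), there is a time $t_0\geq0$ at which
all of the finitely many functions $w_{i,k}$ are non-negative. This
means that the vectors $\vect{u}_k=\exp(At_0)\vect{v}_k$ satisfy
\eqref{eq:weak}. They satisfy \eqref{eq:chain} because $\exp(At_0)$
commutes with $A$. Finally, $\vect{u}_1$ is trapped, so
$\vect{b}_i^T\vect{u}_1>0$ whenever $\rel_i$ is strict. Multiplying all
the $\vect{u}_k$ by one sufficiently large positive number preserves
\eqref{eq:chain} and \eqref{eq:weak} and secures \eqref{eq:strict}.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{thm:main}]
Apply Lemma~\ref{lem:homogeneous}, compute
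$\lambda_1\leq\cdots\leq\lambda_r$, and output
\eqref{eq:chain}--\eqref{eq:strict}. By Lemma~\ref{lem:program}, this
preserves the answer. The program has at most $(d+1)^2$ variables and
$O(d(d+q))$ constraints. Each coefficient is either $0$, $\pm1$, a
number occurring in the homogeneous instance, or of the form
$A_{jj}-\lambda_k$. By Section~\ref{sec:algebraic}, the program can
therefore be written down in polynomial time.
\end{proof}

\section{Conclusion}

We have expressed the existence of a trapped point as the feasibility of
one explicit linear program, for which the only spectral information
required is the sorted list of real eigenvalues. Sorting is essential.
For $\dot x=0$, $\dot y=y$, every point of the quadrant $x,y>0$ is
trapped. Yet listing the eigenvalues as $1,0$ would send
$\vect{v}_1=(x,y)$ to $\vect{v}_2=(-x,0)$, in violation of
\eqref{eq:weak}.

The argument also recovers the remark in~\cite{OSW17} that instances
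with real algebraic data reduce to the existential theory of the reals.
Lemma~\ref{lem:program} holds for arbitrary real data, and the proof
that a solution yields a trapped point never uses that the $\lambda_k$
are eigenvalues. So a trapped point exists if and only if, for some
$r\in\{1,\ldots,n\}$, there are real numbers
$\lambda_1\leq\cdots\leq\lambda_r$ and vectors
$\vect{v}_1,\ldots,\vect{v}_r$ satisfying
\eqref{eq:chain}--\eqref{eq:strict}. This existential sentence has
polynomial length, and writing it down involves no computation of
eigenvalues.

\end{document}
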